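\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{deffie}{Definition}
\newtheorem{theo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{exie}{Example}
\newcommand{\GLH}{\mathbb{GLH}(M)}
\newcommand{\XX}{\mathbb{X}(M)}
\newcommand{\pf}{\noindent\emph{Proof.} }
\begin{document}

\title{The completion of the space of globally hyperbolic metrics on a fixed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noldus made the globally hyperbolic metrics on a compact manifold into a
Hausdorff uniform space by comparing volume forms, Alexandrov sets and time
separations. We generate this uniformity by one explicit invariant distance and
determine its completion for $M=[0,1]\times\Sigma$, where $\Sigma$ is any closed
connected manifold of dimension at least three. The points of the completion are
exactly the triples, made of a volume, a measurable partial order and a
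continuous time separation, which satisfy an interpolation condition, the
reverse triangle inequality, a length condition and a condition that excludes
topology change. The completion is contractible. It contains Finsler geometries,
and it contains the causal order of every chronological space-time of finite
volume, whatever its dimension. The description fails when $M$ has dimension two
or three.
\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a closed connected smooth manifold of dimension $d$ and
$M=[0,1]\times\Sigma$. The boundary components are
$\partial_-M=\{0\}\times\Sigma$ and $\partial_+M=\{1\}\times\Sigma$, and
$Diff(M)$ is the group of diffeomorphisms preserving each of them. We write
$\GLH$ for the set of smooth time oriented Lorentzian metrics which make $M$ the
region between two spacelike Cauchy hypersurfaces of a globally hyperbolic
space-time, $\partial_-M$ being the earlier one. Such a metric has a volume
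measure $V_g$, a causal order $\preceq_g$, a chronological relation $\ll_g$ and
a time separation $\lambda_g$.

Building on work of Bombelli, Meyer and Sorkin (see \cite{BM}), Noldus \cite{N1}
compared two metrics by means of three functions $d_{\rm vol}$, $d_{\rm cau}$
and $d_{\rm geo}$. He proved that they generate a uniformity which is invariant
under the diagonal action of $Diff(M)$ and Hausdorff on strongly causal metrics.
He also proved that $Diff(M)$, with the Schwartz topology, acts continuously on
the globally hyperbolic ones.

Later work turned mostly to distances of Gromov--Hausdorff type
\cite{N2,N3,BN,MS,Mu1,MoS,BS}. It supplies limit spaces for Cauchy sequences,
examples of degenerate limits, and properties which every limit must have. For
instance, Minguzzi and Suhr \cite{MS} show that the length space property passes
to limits. On the side of order and volume, Braun \cite{Br} proved, under
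causality and completeness assumptions, that Bombelli's order statistics
\cite{Bo} determine a smooth metric. M\"uller \cite{Mu2} showed that they do not
control its time separation uniformly. We know of no published result which
says which objects actually occur as limits on a given manifold.

We answer this question for the uniformity of \cite{N1}. Section 2 defines, by
five conditions, a set $\XX$ of generalised geometries and an explicit distance
$D$ on it. Section 3 extends the Hausdorff and continuity theorems of \cite{N1}
from $\GLH$ to $\XX$. The main result, Proposition \ref{main}, is the following.
\begin{quote}
\emph{If $d\ge3$, then $(\XX,D)$ is complete and $\GLH$ is dense in it.}
\end{quote}
So $\XX$ is the largest Hausdorff uniform space in which the space of Noldus is
dense. No bound on curvature or on the light cones is assumed. Section 6 shows
that density fails for every $\Sigma$ with $d\le2$.

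The difficult half is the density. We encode a generalised geometry, up to a
small error, in finitely many functions. We then build a smooth metric for which
nearby functions are temporal. The functions give upper bounds for the order and
the time separation, and finitely many timelike arcs give lower bounds. The
obstacle is that $d_{\rm geo}$ is a supremum. The arcs must not create unwanted
causal relations, and yet \emph{every} point, including the points next to an
arc, must keep the right time separations.

Several of the ideas have precedents. Ferry and Okun \cite{FO} approximate length
metrics by Riemannian metrics, and Braides, Buttazzo and Fragal\`a \cite{BBF} do
so for Finsler metrics. Lemma \ref{lift} is an elementary approximate version of
Walsh's maps with connected fibres \cite{W}. The description of a time separation
by steep functions comes from the Lorentzian distance formula \cite{F,Mi2}.
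Conformal factors concentrated near a curve are used in \cite{Mu2}, and Lemma
\ref{vol} ends with a one dimensional case of Moser's argument \cite{Mo}.

The question has a physical side. A sum over geometries on a fixed manifold
should be expected to live on a completion. In $3+1$ dimensions we find that in
this completion volume decouples from proper time, light cones need not be
quadratic, and the causal order need not remember the dimension.

\section{Definitions and examples}

Fix an auxiliary product Riemannian metric on $M$, with distance $\bar d$. A
\emph{volume} is a measure with a continuous positive density. All volumes have
the same null sets and define the same convergence in measure. For a partial
order $\preceq$, we write $p\prec q$ if $p\preceq q$ and $p\ne q$, and
$A(p,q)=\{z: p\preceq z\preceq q\}$.

A \emph{threading} is a diffeomorphism $(t,x):M\to[0,1]\times\Sigma$ with $t=0$
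on $\partial_-M$. Its \emph{threads} are the curves $x=\text{const}$, oriented by
$t$. A point $q$ is \emph{above} $p$ if $x(q)=x(p)$ and $t(q)\ge t(p)$.

For a continuous function $\lambda:M\times M\to[0,\infty)$ put
$$\Delta(p,q)=\max_{z\in M}\ \max\{0,\ \lambda(z,p)-\lambda(z,q),\
\lambda(q,z)-\lambda(p,z)\}.$$
We write $p\sqsubseteq q$ if $\Delta(p,q)=0$. This is the causal relation which
\cite{MS} attaches to a time separation. Here it need not be antisymmetric.

\begin{deffie}
A generalised geometry is a triple $G=(V,\preceq,\lambda)$ with the following
properties.
\begin{enumerate}
\item[(G1)] $V$ is a volume, $\preceq$ is a Borel partial order on $M$, and
$\lambda:M\times M\to[0,\infty)$ is continuous.
\item[(G2)] $V(A(p,q))>0$ for almost every pair with $p\preceq q$.
\item[(G3)] If $\lambda(p,q)>0$ then $p\preceq q$, $p\notin\partial_+M$ and
$q\notin\partial_-M$. If $p\preceq z\preceq q$ then
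$\lambda(p,z)+\lambda(z,q)\le\lambda(p,q)$.
\item[(G4)] If $p\preceq q$ and $r>0$, there is a chain
$p=z_0\sqsubseteq\dots\sqsubseteq z_k=q$ with $\bar d(z_{l-1},z_l)\le r$ and
$\sum_l\lambda(z_{l-1},z_l)=\lambda(p,q)$.
\item[(G5)] For every $r>0$ there is a threading such that $\Delta(p,q)\le r$
whenever $q$ is above $p$.
\end{enumerate}
Two triples are identified if they have the same $V$ and $\lambda$ and their
orders agree almost everywhere on $M\times M$. The resulting set is $\XX$.
\end{deffie}

By (G3), $\lambda(p,p)=0$, and $p\preceq q$ implies $p\sqsubseteq q$.

We use the following standard facts about $g\in\GLH$; see \cite{Mi1}. The order
$\preceq_g$ is closed, the relation $\ll_g$ is open, and they differ by a null
set. The function $\lambda_g$ is continuous, and causally related points are
joined by maximising curves. The limit curve theorem holds, and length is upper
semicontinuous. There is a \emph{temporal function}, that is, a smooth function
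whose differential is positive on future causal vectors. The flow of a timelike
vector field gives a threading with timelike threads.

Hence $(V_g,\preceq_g,\lambda_g)\in\XX$. This triple determines $g$ \cite{N1}, so
we regard $\GLH$ as a subset of $\XX$. We also note a criterion for membership of
$\GLH$. It suffices that the boundary be spacelike, that the threads of some
threading be future timelike, and that a temporal function exist. To see this,
extend the metric and the function over thin open collars.

\begin{deffie}
For $G,\tilde G\in\XX$ put
$$\alpha(p,q)=\frac{V(A(p,q)\bigtriangleup\tilde A(p,q))}
{V(A(p,q)\cup\tilde A(p,q))},$$
with $\alpha=0$ where the denominator vanishes, and
$$d_{\rm vol}=\sup\Big|\ln\frac{dV}{d\tilde V}\Big|,\quad
d_{\rm geo}=\sup|\lambda-\tilde\lambda|,\quad
d_{\rm cau}=\frac1{V(M)^2}\int\alpha\,dV\,dV .$$
Let $\nu_G$ be the measure on $M^3$ given by
$$d\nu_G(p,z,q)=\frac{1_{A(p,q)}(z)}{V(M)^2\,V(A(p,q))}\,dV(p)\,dV(z)\,dV(q),$$
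with density zero where $V(A(p,q))=0$. With $\|\cdot\|$ the total variation norm,
put
$$D(G,\tilde G)=d_{\rm vol}+d_{\rm geo}+\|\nu_G-\nu_{\tilde G}\|.$$
\end{deffie}

The first three functions are those of \cite{N1}, where $d_{\rm cau}$ is divided
by $f(V(M))$ and we have taken $f(x)=x^2$. Along a Cauchy sequence $V(M)$ has a
positive finite limit, so the completion does not depend on this choice.

\begin{exie}\label{prod}\rm
Let $\rho$ be a length metric inducing the topology of $\Sigma$, for instance a
reversible Finsler or a sub-Riemannian distance. Put $(t,x)\preceq(t',x')$ if
$t'-t\ge\rho(x,x')$, and on such pairs let
$\lambda=\sqrt{(t'-t)^2-\rho(x,x')^2}$. With any volume this is a generalised
geometry. Shortest paths of $\rho$ give (G4), and the standard threading gives
(G5).
\end{exie}

\begin{exie}\label{zero}\rm
If $\lambda=0$, then (G3)--(G5) hold automatically. So every Borel order which
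satisfies (G2) occurs in $\XX$, with every volume.
\end{exie}

\begin{exie}\rm
Condition (G5) is what remains of the absence of topology change, and it does not
follow from the others. Let $d\ge3$. Let $F:M\to[0,1]$ be the Morse function
obtained from $t$ by creating a cancelling pair of critical points of indices $1$
and $2$. Put $p\prec q$ if $F(p)<F(q)$, and
$\lambda(p,q)=\max\{0,F(q)-F(p)\}$. The level sets of $F$ are connected, so
(G1)--(G4) hold with any volume. Let $c$ lie between the critical values. A
threading as in (G5) would deform $\{F\le c\}$ into $\partial_-M$ inside
$\{F\le c+r\}$. For small $r$ the homology class of the $1$-handle forbids this.
\end{exie}

\section{Properties of the distance functions}

\begin{theo}\label{dist}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] $D$ is a diagonally invariant distance on $\XX$. It generates the same
uniformity as $d_{\rm vol}$, $d_{\rm cau}$ and $d_{\rm geo}$.
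\item[(b)] $G_n\to G$ if and only if $d_{\rm vol}(G,G_n)\to0$,
$\lambda_n\to\lambda$ uniformly, and the indicator functions of the orders
converge in measure.
\item[(c)] For every $G\in\XX$ the map $\phi\mapsto\phi^*G$ is continuous in the
$C^1$ topology of $Diff(M)$.
\end{enumerate}
\end{theo}

\pf (a) Symmetry, invariance and the triangle inequality are clear. By (G2) the
$(p,q)$ marginal of $\nu_G$ is
\begin{equation}\label{marg}
V(M)^{-2}\,1_{\{p\preceq q\}}\,dV(p)\,dV(q),
\end{equation}
so $D$ separates points. For sets $A,B$ of positive volume,
$$\int\Big|\frac{1_A}{V(A)}-\frac{1_B}{V(B)}\Big|\,dV
=2\Big(1-\frac{V(A\cap B)}{\max\{V(A),V(B)\}}\Big).$$
This lies between $V(A\bigtriangleup B)/V(A\cup B)$ and twice that number. If
exactly one of the sets is null, the integral (with our convention) and the ratio
both equal $1$. Replacing $\tilde V$ by $V$ multiplies $\nu_{\tilde G}$ by a
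function with values in $[e^{-6\zeta},e^{6\zeta}]$, where $\zeta=d_{\rm vol}$.
Hence
$$d_{\rm cau}-(e^{6\zeta}-1)\le\|\nu_G-\nu_{\tilde G}\|
\le2d_{\rm cau}+(e^{6\zeta}-1),$$
which proves (a).

(b) Necessity follows from (\ref{marg}). Conversely, suppose that the orders
converge in measure. By Fubini's theorem
$V(A(p,q)\bigtriangleup A_n(p,q))\to0$ in $L^1(M\times M)$. By (G2),
$\alpha\to0$ in measure on $\{p\preceq q\}$. Outside this set $\alpha$ vanishes
unless $p\preceq_nq$, which happens on sets whose measure tends to zero. Since
$\alpha\le1$, we get $d_{\rm cau}(G,G_n)\to0$.

(c) Apply (b). The volumes and time separations clearly converge. For the orders,
approximate the indicator function in $L^1$ by a continuous function, and use
that the Jacobians are bounded above and below. $\square$

\begin{theo}\label{limit}
For $d\ge1$, every Cauchy sequence $(g_n)$ in $\GLH$ converges in $\XX$.
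\end{theo}

\pf The volumes converge to a volume $V$. The time separations converge uniformly
to a continuous $\lambda$. The $\nu_{g_n}$ converge in norm to an absolutely
continuous measure $\nu$. By (\ref{marg}) the indicator functions of the orders
converge in $L^1$, and after passing to a subsequence they converge almost
everywhere.

Define $p\preceq q$ to mean that $p\preceq_{g_n}q$ for all large $n$. This is a
Borel partial order, and (G1) and (G3) follow at once. The measure $\nu$ has
marginal (\ref{marg}) and is concentrated on $\{p\preceq z\preceq q\}$, which
gives (G2). Along $g_n$-timelike threads we have
$\Delta\le2\sup|\lambda-\lambda_{g_n}|$, which gives (G5).

For (G4), let $p\prec q$ and let $\gamma:[0,1]\to M$ be a $g_n$-maximiser from
$p$ to $q$. Put $s_0=0$, and let $s_{l+1}$ be the largest $s$ with
$\bar d(\gamma(s_l),\gamma(s))\le r$. Stop when $1$ is reached. The points
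$\gamma(s_l)$ other than the last are at mutual distance at least $r$, so their
number is bounded independently of $n$. They form a chain as in (G4) for $g_n$.
A subsequence of these chains converges, and uniform convergence of
$\lambda_{g_n}$ shows that the limit is a chain as in (G4) for $\lambda$.

By Proposition \ref{dist}(b) a subsequence of $(g_n)$ converges to
$(V,\preceq,\lambda)$. Hence so does the whole Cauchy sequence. $\square$

\section{Steep functions and three constructions}

Fix $G\in\XX$. A continuous function $F$ is \emph{monotone} if $p\sqsubseteq q$
implies $F(q)\ge F(p)$. It is \emph{steep} if $p\sqsubseteq q$ implies
$F(q)-F(p)\ge\lambda(p,q)$. The functions $\lambda(z,\cdot)$ and
$-\lambda(\cdot,z)$ are monotone. The sum of a steep function and a monotone
function is steep.

\begin{lem}\label{steep}
For $z\in M$ put
$$e_z(p)=\max_{y\in M}\big(\lambda(p,y)-\lambda(z,y)\big),\qquad
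\sigma_z(p)=\lambda(z,p)-e_z(p).$$
Then $\sigma_z$ is steep, $\sigma_z(z)=0$ and $|\sigma_z|\le\max\lambda$.
Moreover $\sigma_z\le\lambda(z,\cdot)$, with equality where $\lambda(z,\cdot)>0$.
\end{lem}

\pf Taking $y=z$ shows that $e_z\ge0$, and $e_z(p)=0$ if $z\preceq p$. This gives
everything except steepness. Both $\lambda(z,\cdot)$ and $-e_z$ are monotone, so
it remains to treat pairs with $\ell=\lambda(p,q)>0$.

If $\lambda(z,p)>0$, then $\lambda(z,q)\ge\lambda(z,p)+\ell$. If $e_z(q)>0$, a
maximising $y$ has $\lambda(q,y)>0$, so $\lambda(p,y)\ge\ell+\lambda(q,y)$ and
$e_z(p)\ge e_z(q)+\ell$. In the remaining case
$\sigma_z(q)-\sigma_z(p)=\lambda(z,q)+e_z(p)\ge\ell$, as one sees by taking
$y=q$. $\square$

\medskip
The next three lemmas do not involve $G$. They are proved in Appendices A, B and
C. The first lets us treat $\Sigma$ as if it had extra coordinates.

\begin{lem}\label{lift}
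Let $d\ge3$, $m\ge1$ and $r>0$, and let $Y\subset\Sigma$ be finite. There is a
continuous map $\theta:\Sigma\to[-1,1]^m$, vanishing on $Y$, with the following
property. Every path in $\Sigma\times[-1,1]^m$ with endpoints on the graph of
$\theta$ is within uniform distance $r$ of a path in the graph with the same
endpoints.
\end{lem}

The second builds a metric from finitely many functions. Say that a function $F$
of one variable \emph{drops by at most $\kappa$} if $F(s')\ge F(s)-\kappa$
whenever $s\le s'$. Suppose that a threading, continuous functions
$U_1,\dots,U_N$ on $M$ and numbers $\delta,\kappa>0$ are given.
\begin{itemize}
\item A \emph{$\kappa$-path} is a continuous path $\gamma:[0,1]\to M$ together
with a continuous nondecreasing \emph{clock} $c:[0,1]\to\mathbb R$, such that
each $U_i\circ\gamma-c$ drops by at most $\kappa$. Its \emph{duration} is
$c(1)-c(0)$.
\item We write $p\nearrow p'$ if $p'$ is above $p$ and $U_i(p')-U_i(p)\ge\delta$
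for at least one $i$.
\end{itemize}

\begin{lem}\label{real}
Let $d\ge3$, $N\ge1$, $H\ge1$ and $0<\delta\le1$. There is a
$\kappa\in(0,\delta)$, depending only on $N$, $H$ and $\delta$, with the
following property. Take any threading and any continuous
$U_1,\dots,U_N:M\to[-H,H]$ which drop by at most $\kappa$ along threads. Then
there is a $g\in\GLH$ such that:
\begin{enumerate}
\item[(a)] if $p\preceq_gq$, then $\lambda_g(p,q)\le U_i(q)-U_i(p)+3\delta$ for
all $i$;
\item[(b)] if $p\nearrow p'$, $q'\nearrow q$ and a $\kappa$-path of duration
$\tau$ runs from $p'$ to $q'$, then $p\ll_gq$ and
$\lambda_g(p,q)\ge\tau-\delta$.
\end{enumerate}
\end{lem}

It is essential that $\kappa$ does not depend on the moduli of continuity of the
$U_i$, because these functions will be chosen after $\kappa$. The third lemma
frees the volume.

\begin{lem}\label{vol}
Let $d\ge2$ and $g\in\GLH$, and let $V$ be a smooth volume. There are
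$g_n\in\GLH$ with $V_{g_n}=V$ such that $\lambda_{g_n}\to\lambda_g$ uniformly and
$\preceq_{g_n}$ tends to $\preceq_g$ in measure.
\end{lem}

\section{The completion in the case $d\ge3$}

We first reproduce the time separation everywhere and the order on a finite set.
Then we spread the finite order over $M$ and correct the volume.

\subsection{Finitely many events}

\begin{theo}\label{finite}
Let $d\ge3$, $G\in\XX$ and $0<\epsilon\le1$, and let $P$ be a finite subset of
the interior of $M$. There is a $g\in\GLH$ with
$\sup|\lambda_g-\lambda|\le16\epsilon$ such that, for distinct $p,q\in P$, we
have $p\ll_gq$ if $p\preceq q$, and $p\not\preceq_gq$ otherwise.
\end{theo}

\pf Enlarge $P=\{p_1,\dots,p_m\}$ so that every $y\in M$ has a
\emph{representative} $p_j$. By this we mean that
$$|\lambda(y,\cdot)-\lambda(p_j,\cdot)|\le\epsilon,\qquad
|\lambda(\cdot,y)-\lambda(\cdot,p_j)|\le\epsilon .$$
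Put $\sigma_j=\sigma_{p_j}$, $\Lambda=\max\lambda$ and $R=4\Lambda+8$. Let
$\kappa$ be given by Lemma \ref{real} for $N=3m$, $H=\Lambda+R$ and
$\delta=\epsilon$. There are five steps.

\medskip\noindent\emph{Step 1: bounds for the future of $p_j$.}
Let $\chi$ be $0$ on $[0,\epsilon]$, $1$ on $[2\epsilon,\infty)$ and affine in
between. Put $Q_j=\{b\in P:p_j\not\prec b\}$, a set which contains $p_j$, and
$$w_j^-(y)=\chi(\lambda(p_j,y)),\qquad
w_j^+(y)=1-\chi\big(\max_{b\in Q_j}\lambda(y,b)\big).$$
Both functions are monotone. By (G3), $\lambda(y,b)=0$ whenever $p_j\preceq y$
and $b\in Q_j$. It follows that $w_j^-\le w_j^+$, that $w_j^-=0$ near $Q_j$, and
that $w_j^+=1$ near every $p_k\succeq p_j$. We also have
\begin{equation}\label{sep}
\lambda(p,q)\ge8\epsilon\quad\Longrightarrow\quad w_j^+(p)\le w_j^-(q).
\end{equation}
Indeed, a fine chain as in (G4) has a point $y$ which divides the sum into two
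parts, each at least $3\epsilon$. Steepness of $\sigma_p$ and $\sigma_y$ gives
$\lambda(p,y)\ge3\epsilon$ and $\lambda(y,q)\ge3\epsilon$. So a representative
$p_k$ of $y$ has $\lambda(p,p_k)\ge2\epsilon$ and $\lambda(p_k,q)\ge2\epsilon$.
If $p_k\in Q_j$ then $w_j^+(p)=0$. Otherwise $p_j\prec p_k$, and $w_j^-(q)=1$.

\medskip\noindent\emph{Step 2: the functions $U_i$.}
From any $p$ to any $q$, each of the functions
\begin{equation}\label{list}
\sigma_j,\qquad-\lambda(\cdot,p_j),\qquad Rw_j^-,\qquad Rw_j^+
\end{equation}
decreases by at most $(R/\epsilon)\Delta(p,q)$. By (G5) we can choose a threading
along which they all drop by at most $\kappa/4$. After a small perturbation of
the threading they drop by at most $\kappa/2$, and the $p_k$ lie on different
threads.

Choose $p_k^-$ strictly below $p_k$ and $p_k^+$ strictly above it. We take them
so close that the functions (\ref{list}) oscillate by at most $\kappa/16$ on the
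segment $[p_k^-,p_k^+]$, and that this segment lies in the neighbourhoods of
$p_k$ found in Step 1.

By a partition of unity on $\Sigma$, choose continuous $w_j:M\to[0,1]$,
nondecreasing along threads, with these values:
\begin{itemize}
\item $w_j=1$ on the thread of $p_k$ if $p_j\prec p_k$;
\item $w_j=0$ on the thread of $p_k$ if $p_j\not\preceq p_k$;
\item $w_j(p_j^-)=0$, $w_j(p_j)=1/2$ and $w_j(p_j^+)=1$.
\end{itemize}
Then $w_j^-\le w_j\le w_j^+$ on every segment $[p_k^-,p_k^+]$.

Let $\Pi_j(y,a)=\max\{w_j^-(y),\min\{a,w_j^+(y)\}\}$. This function is monotone
in $y$ and nondecreasing in $a$. Consider the $3m$ continuous functions of
$(y,\vartheta)\in M\times[-1,1]^m$
\begin{equation}\label{ext}
\sigma_j(y),\qquad\sigma_j(y)-\lambda(y,p_j),\qquad
\sigma_j(y)+R\,\Pi_j(y,w_j(y)+\vartheta_j).
\end{equation}
Choose $r$ so that they change by at most $\kappa/4$ when $(x,\vartheta)$ moves
by at most $r$ and $t$ is fixed. Take $\theta$ from Lemma \ref{lift} with
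$Y=x(P)$. Let $U_1,\dots,U_{3m}$ be the functions (\ref{ext}) evaluated at
$\vartheta=\theta(x(y))$. They are bounded by $H$. Since $\theta(x)$ is constant
on threads, they drop by at most $\kappa$ along threads.

Write the last $m$ of them as $\sigma_j+RW_j$. Then $w_j^-\le W_j\le w_j^+$
everywhere, and $W_j=w_j$ on every segment $[p_k^-,p_k^+]$. Let $g$ be the metric
given by Lemma \ref{real}.

\medskip\noindent\emph{Step 3: the paths.}
We claim that there is a $\kappa$-path from $p'$ to $q'$ in each of two cases.
\begin{enumerate}
\item[(i)] $\lambda(p',q')\ge8\epsilon$. The duration is then $\lambda(p',q')$.
\item[(ii)] $p'=p_i^+$ and $q'=p_k^-$, where $p_i\prec p_k$.
\end{enumerate}
In both cases $W_j(p')\le W_j(q')$ for all $j$. In case (i) this follows from
(\ref{sep}). In case (ii), $w_j(p_i^+)>0$ implies $p_j\preceq p_i\prec p_k$, so
$w_j(p_k^-)=1$.

Put $a_j=W_j(p')$. The functions
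\begin{equation}\label{frozen}
\sigma_j,\qquad\sigma_j-\lambda(\cdot,p_j),\qquad\sigma_j+R\,\Pi_j(\cdot,a_j)
\end{equation}
are steep. Take a chain as in (G4), from $p'$ to $q'$ in case (i) and from $p_i$
to $p_k$ in case (ii). Join consecutive points by shortest $\bar d$-segments to
get a path $\gamma$, and let $c$ interpolate the partial sums of $\lambda$
linearly. For each $F$ in (\ref{frozen}), $F\circ\gamma-c$ is nondecreasing on
the set of chain points. If the chain is fine enough, uniform continuity shows
that it drops by at most $\kappa/4$. In case (ii), add the segments from $p_i^+$
to $p_i$ and from $p_k$ to $p_k^-$, with the clock at rest. In both cases the
drop is now at most $\kappa/2$.

Lift $\gamma$ to $M\times[-1,1]^m$ in three stages. The clock is at rest in the
first and the last.
\begin{itemize}
\item Stay at $p'$ and move each $\vartheta_j$ linearly from $\theta_j(x(p'))$ to
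$a_j-w_j(p')$. The term $\Pi_j$ equals $a_j$ at both ends, hence throughout.
\item Follow $\gamma$ with $\vartheta_j=a_j-w_j\circ\gamma\in[-1,1]$. Here the
functions (\ref{ext}) coincide with (\ref{frozen}).
\item Stay at $q'$ and move $\vartheta_j$ linearly to $\theta_j(x(q'))$. The term
$\Pi_j$ varies monotonically from $\Pi_j(q',a_j)$ to
$W_j(q')=\Pi_j(q',W_j(q'))$. As $a_j\le W_j(q')$, it does not decrease.
\end{itemize}
Along the lifted path each function (\ref{ext}), minus the clock, drops by at
most $\kappa/2$. Keep the $t$ component and the clock, and use Lemma \ref{lift}
to replace the $(x,\vartheta)$ component by a path in the graph of $\theta$. The
result is a $\kappa$-path, as claimed.

\medskip\noindent\emph{Step 4: the order on $P$.}
The function $\sigma_j+RW_j$ increases by at least $R/2-2\Lambda=4$ from $p_j^-$
to $p_j$, and again from $p_j$ to $p_j^+$. So $p_j^-\nearrow p_j\nearrow p_j^+$.
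If $p_i\prec p_k$, then case (ii) and Lemma \ref{real}(b) give $p_i\ll_gp_k$. If
$p_i\not\preceq p_k$, then $\sigma_i+RW_i$ decreases by at least $4>3\delta$ from
$p_i$ to $p_k$, and Lemma \ref{real}(a) excludes $p_i\preceq_gp_k$.

\medskip\noindent\emph{Step 5: the time separation.}
If $p_j$ represents $p$, then $\sigma_j(p)\ge-\epsilon$ and
$\sigma_j(q)\le\lambda(p,q)+\epsilon$. So Lemma \ref{real}(a) gives
$\lambda_g\le\lambda+5\epsilon$.

For the lower bound we may assume that $\lambda(p,q)\ge16\epsilon$. By the
boundary conditions in (G3) and the intermediate value theorem, there are $p'$
above $p$ and $q'$ below $q$ with
$$\lambda(p',q)=\lambda(p,q)-4\epsilon,\qquad
\lambda(p',q')=\lambda(p,q)-8\epsilon .$$
If $p_j$ represents $q$, then $\sigma_j-\lambda(\cdot,p_j)$ increases by at least
$2\epsilon-\kappa/2\ge\delta$ from $p$ to $p'$. If $p_k$ represents $p'$, then
$\sigma_k=\lambda(p_k,\cdot)$ at $q'$ and at $q$, so $\sigma_k$ increases by at
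least $2\epsilon$ from $q'$ to $q$. Thus $p\nearrow p'$ and $q'\nearrow q$. Case
(i) and Lemma \ref{real}(b) give $\lambda_g(p,q)\ge\lambda(p,q)-9\epsilon$.
$\square$

\subsection{The main result}

\begin{theo}\label{main}
If $d\ge3$, then $(\XX,D)$ is the completion of $\GLH$. If
$G=(V,\preceq,\lambda)\in\XX$ and $V$ is smooth, then $G$ is a limit of metrics
whose volume is exactly $V$.
\end{theo}

\pf By Proposition \ref{limit} it suffices to prove density. Fix $G$ and
$0<\epsilon\le1$. Let $K$ be the indicator function of $\preceq$, and choose a
continuous $F$ on $M\times M$ with $\int|K-F|\,dV\,dV<\epsilon$.

By Vitali's covering theorem there are disjoint smooth closed balls
$B_1,\dots,B_m$ in the interior of $M$, of arbitrarily small diameter, such that
$\bigcup_{i\ne j}B_i\times B_j$ misses a set of measure less than $\epsilon$. We
take them so small that on each $B_i\times B_j$ the function $F$ oscillates by at
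most $\epsilon/V(M)^2$. We also require that $\lambda$ change by at most
$\epsilon$ when its arguments move by at most the largest diameter.

Choose $p_j\in B_j$ independently, with law proportional to $V$. Comparing $K$
with $F$, we see that
$$\sum_{i\ne j}\int_{B_i\times B_j}|K(p_i,p_j)-K(p,q)|\,dV(p)\,dV(q)$$
has expectation at most $3\epsilon$. Fix points $p_j$ in the interiors of the
balls for which the sum is at most $3\epsilon$. Let $g$ be given by Proposition
\ref{finite} for these points.

Since $\ll_g$ is open and $\preceq_g$ is closed, the $p_j$ have neighbourhoods
$O_j\subset B_j$ such that, for $i\ne j$, the indicator function of $\preceq_g$
equals $K(p_i,p_j)$ on $O_i\times O_j$. Take a diffeomorphism $\phi$, supported
in the interiors of the balls, which maps all of each $B_j$ except a set of very
small volume into $O_j$. Then the order of $\phi^*g$ differs from $\preceq$ on a
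set of measure at most $5\epsilon$, and
$\sup|\lambda_{\phi^*g}-\lambda|\le17\epsilon$.

Finally apply Lemma \ref{vol} to $\phi^*g$ and to a smooth volume within
$\epsilon$ of $V$, or to $V$ itself if it is smooth. Let $\epsilon\to0$ and use
Proposition \ref{dist}(b). $\square$

\subsection{Consequences}

\begin{theo}\label{cons}
Let $d\ge3$ and let $V$ be a smooth volume on $M$.
\begin{enumerate}
\item[(a)] Each geometry of Example \ref{prod} is a limit of metrics with volume
$V$.
\item[(b)] For $g\in\GLH$ and smooth $\Omega>0$, the triple
$(V,\preceq_g,\lambda_{\Omega^2g})$ is such a limit.
\item[(c)] Let $(M',g')$ be a chronological space-time of finite volume, of any
dimension and topology. There are $g_n\in\GLH$ with volume $V$ such that, for
every $k$, the law of the order on $k$ independent uniformly distributed points
of $(M,g_n)$ tends to the corresponding law for $(M',g')$.
\item[(d)] The completion of $\GLH$ is contractible.
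\end{enumerate}
\end{theo}

\pf The triples in (a) and (b) belong to $\XX$.

For (c) and (d), recall that any two atomless standard Borel probability spaces
are related by a measure preserving Borel isomorphism \cite[Theorem 17.41]{K}.
Use one, for the normalised volumes, to carry the order ``$p=q$ or
$p\ll_{g'}q$'' to $M$. It satisfies (G2), so Example \ref{zero} and Proposition
\ref{main} apply. The probability that two orders disagree on a sample of $k$
points is at most $k^2$ times the normalised measure of their symmetric
difference. This proves (c).

For (d), the homotopy
$(\tilde V,\preceq,\lambda)\mapsto((1-s)\tilde V+sV,\preceq,(1-s)\lambda)$
deforms $\XX$ into the triples $(V,\preceq,0)$. Identify $M$ with $[0,1]$ as a
probability space. For $0<s\le1$, let $a\preceq_sb$ mean that $a=b$, or that
$a,b\le s$ and $a/s\preceq b/s$. Let $\preceq_0$ be equality. These orders
satisfy (G2). They depend continuously in measure on $(s,\preceq)$, because
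dilation is continuous in $L^1$. By Proposition \ref{dist}(b) this is a
contraction. $\square$

\section{The case $d\le2$}

The obstruction in low dimension is a form of Sinden's obstruction \cite{S} to
realising a prescribed pattern of crossings by curves in the plane.

\begin{theo}\label{low}
If $d=1$ or $d=2$, then $\GLH$ is not dense in $\XX$.
\end{theo}

\pf Let $\Sigma'$ be $\Sigma$ if $d=2$, and a sphere containing $\Sigma$ if
$d=1$. By Euler's formula some complete graph $K_k$ does not embed in $\Sigma'$.
Let $\mathcal G$ be obtained from $K_k$ by dividing each edge into three.

Partition $\Sigma$ into Borel sets $E_a$ of positive measure, one for each vertex
and each edge $a$ of $\mathcal G$. Put $(t,x)\prec(t',x')$ if $t<t'$ and one of
the following holds: $x$ and $x'$ lie in the same set, or $x\in E_v$ and
$x'\in E_e$ with $v$ an end of $e$. This is a partial order satisfying (G2). With
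$\lambda=0$ and any volume it defines a point of $\XX$.

Suppose that this point is a limit of metrics. Along a subsequence the orders
converge almost everywhere. Choose generic points
$p_v\in(0,\frac12)\times E_v$ and $q_e\in(\frac12,1)\times E_e$. Then for some
$g\in\GLH$ we have $p_v\preceq_gq_e$ exactly when $v$ is an end of $e$.

Project to $\Sigma$ along $g$-timelike threads. Draw the edge $e=vw$ as the
projection of causal curves from $p_v$ and from $p_w$ to $q_e$. Suppose that the
projections of the curves $p_v\to q_e$ and $p_{v'}\to q_{e'}$ meet. Then one
curve passes above the other, so $p_v\preceq_gq_{e'}$ or $p_{v'}\preceq_gq_e$.
Hence edges without a common vertex are drawn disjointly.

This remains true after a close polygonal approximation in $\Sigma'$. The drawing
is then an embedded graph, once the crossings are made into vertices. The edges
at the $k$ original vertices form $k$ disjoint connected subgraphs. The middle
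thirds join these in pairs, and they avoid each other and the remaining
subgraphs. So $K_k$ is a minor of a graph in $\Sigma'$, a contradiction.
$\square$

\section{Epilogue}

The results relate to earlier work as follows.
\begin{itemize}
\item In \cite{N1} the generating distance comes from a metrisation theorem and
depends on a choice of basis. The distance $D$ is given by a formula. The
Hausdorff property and the continuity of the action now hold on the whole
completion, the latter in the $C^1$ topology.
\item The limit theorems of \cite{N3,MS} give properties which limits must have,
and (G3) and (G4) are of that kind. Proposition \ref{main} gives conditions that
are also sufficient, with the manifold fixed and with the order and the volume
prescribed as well.
\item In \cite{Mu2}, metrics with close order statistics are shown to have time
separations that can be far apart. Proposition \ref{main} lists all the time
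separations which can accompany a given limiting order and volume.
\item Since $Diff(M)$ acts by isometries, $\inf_\phi D(G,\phi^*\tilde G)$ is a
fully invariant pseudodistance. A Cauchy sequence for it has a subsequence which
becomes $D$-Cauchy after suitable diffeomorphisms are applied. So for $d\ge3$ the
space $\XX$ maps onto the completion of $\GLH/Diff(M)$.
\end{itemize}

Several questions remain open. For $d\le2$ the completion is a proper closed
subset of $\XX$, which we have not described. We have not treated noncompact
manifolds, nor the question of local arcwise connectedness raised in \cite{N1}.
Our approximating metrics obey no curvature bound, and it would be interesting to
know the closure of the metrics which satisfy an energy condition.

\section*{Appendix A}

We prove Lemma \ref{lift}, first for $m=1$. Triangulate $\Sigma$ so finely that
the closed stars of the vertices have diameter less than $r/2$. Let
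$\theta^0:\Sigma\to[0,1]$ be affine on the simplices of the barycentric
subdivision, equal to $0$ at the barycentres of vertices and edges, and equal to
$1$ at all other barycentres.

On a simplex $\Sigma_0$ of the original triangulation, of dimension at least two,
all levels $\{\theta^0=a\}$ with $0\le a\le1$ are nonempty and connected. Indeed,
the level $a=1$ is star shaped about the barycentre. For $a<1$, radial projection
from the barycentre identifies the level with
$\{\theta^0\le a\}\cap\partial\Sigma_0$. This set contains the connected
$1$-skeleton of $\Sigma_0$. Each of its points is joined to that skeleton by a
segment inside the set, which runs to a vertex of the subdivision where
$\theta^0=0$.

The $d$-simplices of a closed star are connected to each other through faces of
dimension $d-1\ge2$. So the levels of $\theta^0$ in each closed star are
connected.

After moving the triangulation slightly we may assume that $0<\theta^0<1$ on $Y$.
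Put $\theta=F\circ\theta^0$, where $F:[0,1]\to[-1,1]$ is continuous,
nondecreasing and onto, and vanishes on $\theta^0(Y)$. On each closed star,
$\theta$ is a surjection from a compact space with connected fibres. So the
preimage in the star of a relatively open interval is connected. Being open in a
polyhedron, it is path connected.

Let $(x(s),\vartheta(s))$ be a path with endpoints on the graph. Choose
$0=s_0<\dots<s_k=1$ such that $x([s_{l-1},s_l])$ lies in the open star of a
vertex $v_l$, and $\vartheta([s_{l-1},s_l])$ lies in a relatively open interval
$I_l$ of length less than $r/2$. Put $y_0=x(0)$ and $y_k=x(1)$. For $0<l<k$,
choose $y_l$ in a $d$-simplex containing $x(s_l)$, with
$\theta(y_l)=\vartheta(s_l)$. This simplex lies in the closed stars of both $v_l$
and $v_{l+1}$. During $[s_{l-1},s_l]$, join $y_{l-1}$ to $y_l$ in the part of the
closed star of $v_l$ where $\theta\in I_l$. This gives the required path.

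For $m>1$, choose $\theta'$ for $m-1$ coordinates with accuracy $r/2$, and then
$\theta_m$ for one coordinate with accuracy $r'$. Given a path
$(x,\vartheta',\vartheta_m)$, first approximate $(x,\vartheta')$ by
$(y,\theta'(y))$. Then approximate $(y,\vartheta_m)$ by $(z,\theta_m(z))$. If
$r'$ is small in terms of the modulus of continuity of $\theta'$, the path
$(z,\theta'(z),\theta_m(z))$ is within $r$ of the given one. $\square$

\section*{Appendix B}

We prove Lemma \ref{real} with
$$\eta=\frac{\delta}{4NH},\qquad\kappa=\frac{\eta\delta}{1000N}.$$

\noindent\emph{Step 1: a time coordinate.}
Replace $U_i$ by its running maximum along threads. Smooth it by convolution in
$t$ and a partition of unity in $x$, and add a small multiple of $t$. This gives
smooth $\bar U_i$ with $\partial_t\bar U_i>0$ and $|\bar U_i-U_i|\le2\kappa$. Put
$$T=\sum_i\bar U_i,\qquad v_i=\bar U_i+\eta T .$$
Then $|\eta T|\le\delta/2$, and $p\nearrow p'$ implies
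$T(p')-T(p)\ge\delta-4\kappa$.

Use $(T,x)$ as coordinates, so that $M=\{T_-(x)\le T\le T_+(x)\}$ and
$\partial_Tv_i\ge\eta$. Choose a Riemannian metric $h$ on $\Sigma$ so large that,
in these coordinates, $|d_xv_i|_h\le\eta/4$ and $|dT_\pm|_h\le1/2$. Put
$\varrho(p,q)=|T(p)-T(q)|+d_h(x(p),x(q))$.

\medskip\noindent\emph{Step 2: the arcs.}
Durations of $\kappa$-paths are at most $2H+\kappa$. By total boundedness we can
select finitely many $\kappa$-paths with the following property. For every
$\kappa$-path, some selected path has corresponding endpoints within
$\varrho$-distance $\delta/8$ and duration within $\delta$.

Since $d\ge3$, we can approximate the selected paths uniformly by smooth arcs in
the interior of $M$ whose projections to $\Sigma$ are embeddings with disjoint
images. Approximate the clocks by smooth nondecreasing clocks of the same
duration. We do this so closely that the endpoints move by less than $\delta/8$,
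and that each $\bar U_i\circ\gamma-c$ drops by at most $6\kappa$. Let $\Gamma$ be
the union of the arcs.

As $\eta N\le1$, the function $v_i\circ\gamma-c$ drops by at most $12\kappa$.
Approximate its running maximum by a smooth function with positive derivative.
This gives a smooth function $b_i$ on each arc such that
\begin{equation}\label{strict}
|b_i|\le13\kappa,\qquad\frac{d}{ds}(v_i\circ\gamma+b_i)>\dot c\ge0 .
\end{equation}
Regard $b_i$ as a function on $x(\Gamma)$. Prolong the projected arcs slightly,
keeping them embedded and disjoint, and call their union $S$. Extend the $b_i$ to
$S$ with $|b_i|\le14\kappa$ and with support in a compact set $S_0$ which
contains no endpoint of $S$.

Choose $r_0\le\delta/40$ such that the normal exponential map of $h$ embeds the
closed disc bundle of radius $r_0$ over $S$. Let $\psi$ be a smooth nonincreasing
function which is $1$ near $0$ and $0$ on $[1,\infty)$. For $r<r_0$, extend $b_i$
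to $\Sigma$ by $b_i(\exp_y\xi)=\psi(|\xi|/r)\,b_i(y)$, and by zero elsewhere. Put
$$u_i=v_i+b_i\circ x,\qquad h'=h+\frac4{\eta^2}\sum_idb_i^2,\qquad
g_0=-dT^2+h'.$$
Then $|u_i-U_i|\le16\kappa+\delta/2\le\delta$. If $|\xi|_{h'}\le1$, then
$du_i(\partial_T+\xi)\ge\eta-\eta/4-\eta/2>0$. So each $u_i$ is temporal for
$g_0$. The functions $T-T_\pm$ are temporal too, so the boundary is spacelike.

\medskip\noindent\emph{Step 3: access to the arcs.}
We claim that for small $r$
\begin{equation}\label{escape}
d_{h'}\le d_h+\delta/4 .
\end{equation}
Let $E$ be the complement of the open tube of radius $r_0$ over the interior of
$S$. It is compact and disjoint from $S_0$. Each $b_i$ is monotone along the
radii of the tube. Hence every point of the tube is joined to $E$ by a radial
segment of $h$-length at most $r_0$ and of $h'$-length at most
$r_0+28N\kappa/\eta<\delta/16$.

By general position, any two points $y,y'\in E$ are joined by a path which misses
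$S_0$ and has $h$-length less than $d_h(y,y')+r_0$. By compactness of $E\times E$,
these paths can be taken in one compact set disjoint from $S_0$. For small $r$ we
have $h'=h$ on that set. Thus $d_{h'}\le d_h+3r_0+\delta/8$, which proves
(\ref{escape}).

Fix such an $r$ and consider the compact set
$$Z=\{(p,q):T(q)-T(p)-d_{h'}(x(p),x(q))\ge\delta/4\}.$$
Each pair in $Z$ is joined by a $g_0$-timelike curve in $\mathbb R\times\Sigma$.
The curve stays in $M$ because $T-T_\pm$ increase along it.

In the situation of (b), there is an arc, of duration at least $\tau-\delta$,
whose endpoints $p''$ and $q''$ are within $\varrho$-distance $\delta/4$ of $p'$
and $q'$. By (\ref{escape}),
$$T(p'')-T(p)-d_{h'}(x(p),x(p''))\ge\delta-4\kappa-\delta/4-\delta/4
\ge\delta/4 .$$
So $(p,p'')\in Z$. In the same way $(q'',q)\in Z$.

\medskip\noindent\emph{Step 4: the light cones.}
There is a neighbourhood $O$ of $\Gamma$, in the interior of $M$, such that each
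pair in $Z$ is joined by an upward thread segment, then a $g_0$-timelike curve
outside $O$, then another upward thread segment. To see this, let $(p,q)\in Z$.
Take $p_1\notin\Gamma$ slightly above $p$ and $q_1\notin\Gamma$ slightly below
$q$, and join them by a timelike curve which misses $\Gamma$. This curve has an
open neighbourhood whose closure misses $\Gamma$. The chronological relation of
that neighbourhood is open, so it serves all pairs near $(p,q)$. Now use the
compactness of $Z$.

At a point of $\Gamma$, both $\partial_T$ and $\dot\gamma$ lie in the open convex
cone $\{du_i>0\text{ for all }i\}$, by (\ref{strict}). In the hyperplane
$du_1=1$, this cone contains a thin ellipsoid around the segment between the two
directions. The cone over that ellipsoid is the future cone of a Lorentzian form.
This form is negative on $\partial_T$ and on $\dot\gamma$, and positive definite
on every $\ker du_i$.

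These conditions on a quadratic form are open and convex. Moreover, a form with a
negative vector and a positive definite hyperplane is Lorentzian. A partition of
unity therefore gives a metric $g_1$, equal to $g_0$ outside $O$, for which the
threads and the arcs are future timelike and all $u_i$ are temporal. So
$g_1\in\GLH$, and all pairs in $Z$ are chronologically related for $g_1$.

\medskip\noindent\emph{Step 5: the conformal factor.}
Define $\Omega_\infty$ on $\Gamma$ by
$\Omega_\infty|\dot\gamma|_{g_1}=\min_idu_i(\dot\gamma)$, and put
$\Omega_\infty=0$ elsewhere. This function is upper semicontinuous, so there are
smooth positive functions $\Omega_k$ decreasing to it. Let $L_k$ denote length
for $\Omega_k^2g_1$. By (\ref{strict}), the $L_k$-length of each arc is at least
its duration. Together with Steps 3 and 4, this proves (b) for
$g=\Omega_k^2g_1$ and every $k$.

We claim that for large $k$ every causal curve, from $p$ to $q$ say, has
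$L_k\le u_i(q)-u_i(p)+\delta$ for all $i$. Since $|u_i-U_i|\le\delta$, this
gives (a).

Suppose not. Along a subsequence there are curves $\zeta_k$ which violate the
bound for one fixed $i$ and converge uniformly to a Lipschitz causal curve
$\zeta$, possibly constant. For every $j$, upper semicontinuity of length gives
$\limsup_kL_k(\zeta_k)\le\limsup_kL_j(\zeta_k)\le L_j(\zeta)$. Letting
$j\to\infty$, we get
$$\int\Omega_\infty(\zeta)\,|\dot\zeta|_{g_1}\ge\int du_i(\dot\zeta)+\delta .$$
For almost every parameter with $\zeta\in\Gamma$, the vector $\dot\zeta$ is
tangent to $\Gamma$, and hence a nonnegative multiple of $\dot\gamma$. There
$\Omega_\infty|\dot\zeta|_{g_1}\le du_i(\dot\zeta)$. Off $\Gamma$ the same
inequality holds because its left side vanishes. This contradiction proves the
claim. $\square$

\section*{Appendix C}

We prove Lemma \ref{vol}. Take a threading with $g$-timelike threads and a
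temporal function $T$. Write $dV_g=\mu_g\,dt\,dx$ and $dV=\mu\,dt\,dx$, where
$dx$ is a smooth positive density on $\Sigma$. Fix $\epsilon>0$.

\medskip\noindent\emph{Step 1: removing the volume.}
If $\lambda_g(p,q)\ge\epsilon$, there is a timelike arc in $I^+(p)\cap I^-(q)$ of
length greater than $\lambda_g(p,q)-\epsilon$. Since $d\ge2$, we may take its
projection to $\Sigma$ to be an immersion. The same arc serves all nearby pairs,
so finitely many arcs serve all such pairs. Their union $\Gamma$ meets each
thread in a finite set.

If $\Omega_0:M\to(0,1]$ is smooth and equal to $1$ on $\Gamma$, then
$$\lambda_g-\epsilon\le\lambda_{\Omega_0^2g}\le\lambda_g .$$
Let $\Omega_0$ decrease to the indicator function of $\Gamma$. By Dini's theorem,
$\int_0^1\Omega_0^{d+1}\mu_g\,dt$ tends to zero uniformly in $x$.

\medskip\noindent\emph{Step 2: restoring it in thin spacelike layers.}
Let $\beta\ge0$ be a smooth function of period $1$ and mean $1$. Since
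$\partial_tT>0$, an integration by parts shows that
$$\int_0^t\beta(kT)\,\mu\,dt'\to\int_0^t\mu\,dt'$$
uniformly in $(t,x)$ as $k\to\infty$. Define $\Omega$ by
$$\Omega^{d+1}\mu_g=\Omega_0^{d+1}\mu_g+a(x)\,\beta(kT)\,\mu ,$$
where the smooth function $a$ is fixed by
$\int_0^1\Omega^{d+1}\mu_g\,dt=\int_0^1\mu\,dt$. For suitable $\Omega_0$ and
large $k$, the function $a$ is uniformly close to $1$, and
$\int_0^t\Omega^{d+1}\mu_g\,dt'$ is uniformly close to $\int_0^t\mu\,dt'$.

When $0<a\le2$ we have
$\Omega_0\le\Omega\le\Omega_0+C\beta(kT)^{1/(d+1)}$. Also $|X|_g\le C\,dT(X)$ for
future causal vectors $X$. Here $C$ depends only on $g$, $T$ and $V$. So
replacing $\Omega_0$ by $\Omega$ adds at most
$$C^2(\max T-\min T+1)\int_0^1\beta^{1/(d+1)}$$
to the length of any causal curve. By H\"older's inequality this is less than
$\epsilon$ if $\beta$ is supported in a short enough part of each period. We
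choose $\beta$ in this way before choosing $\Omega_0$ and $k$. Then
$\sup|\lambda_{\Omega^2g}-\lambda_g|\le\epsilon$.

\medskip\noindent\emph{Step 3: spreading it out.}
Define a diffeomorphism $\phi(t,x)=(F(t,x),x)$ by
$$\int_0^{F(t,x)}\Omega^{d+1}\mu_g\,dt'=\int_0^t\mu\,dt' .$$
The metric $\phi^*(\Omega^2g)$ has volume $V$. By Step 2 we can arrange that
$\bar d(\phi(p),p)\le\epsilon$ for all $p$.

As $\epsilon\to0$, the time separations of these metrics converge uniformly to
$\lambda_g$. Their orders are the sets $\{\phi(p)\preceq_g\phi(q)\}$. These
converge pointwise to $\preceq_g$ outside the null set on which $\preceq_g$ and
$\ll_g$ differ. $\square$

\end{document}
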